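# Depth of the mechanical antiresonances of mobile impurities in a one-dimensional quantum fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luttinger-liquid theory predicts that two impenetrable impurities held at a fixed distance stop responding to an ac force at a discrete set of frequencies. We determine what remains of these antiresonances when the impurities move freely and the liquid is anharmonic. An exact operator identity expresses the absorption through the deviation of the liquid from Hooke's law. For a pair separated by $n$ particles it yields a residual absorption proportional to $1/n^2$. We obtain its coefficient for a general Galilean-invariant liquid, at any impurity mass and temperature. For equal-mass impurities in the Tonks–Girardeau and Sutherland gases we compute the absorption exactly at all frequencies and prove the $1/n^2$ law for every Luttinger parameter $K\le1$. The solution also shows how the antiresonances fill in when their order reaches $\sqrt n$.

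*Introduction.* At low energies, a gapless one-dimensional fluid is a Luttinger liquid (LL), a harmonic medium with sound velocity $v_s$ and Luttinger parameter $K$ [1,2]. Cold-atom experiments can place impurities in such a fluid and follow their motion [3–5]. An impurity that the fluid cannot cross acts as a piston. It radiates sound, which gives it the dc mobility $\mu_0=K/(2\pi\rho^2)$ at density $\rho$ [6]. We set $\hbar=k_B=1$.

For a pair of impurities, the static interaction [7] and the dc mobility [8] have been studied. Schmidt, Dolcetto, Pedder, Le Hur, and Orth [9] computed the ac mobility $\mu(\omega)$ of an impenetrable pair. They held the distance $d$ fixed and treated the liquid as harmonic. They found that $\mu$ vanishes at $\omega=j\pi\Omega_d$, where $j$ is odd and $\Omega_d=v_s/d$. They expected tunneling and fluctuations of $d$ to lift these antiresonances, and examined tunneling by a renormalization-group analysis. To our knowledge, the depth of the antiresonances has not been calculated, and the effect has not been derived in a microscopic model.

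Here we keep the impurities impenetrable and remove the other two approximations. The expansion parameter is $1/n$, where $n\simeq\rho d$. We find that near the $j$th antiresonance the normalized absorption $A=\operatorname{Re}\mu/\mu_0$ is

$$
A=\frac{1}{n^2}\left[\frac{(y-y_j)^2}{4}+\Phi_j\right]+o(n^{-2}),\qquad \omega=\Omega_d\left(j\pi+\frac yn\right). \tag{1}
$$

Harmonic theory gives $y_j=\Phi_j=0$.

Our result has three features. Firstly, the floor $\Phi_j$ is positive and universal: it depends only on the equation of state, the impurity mass, and the temperature. Secondly, Eq. (1) also holds for even $j$, where it describes antiresonances of the relative motion. Thirdly, Eq. (1) can be proved in a microscopic model, with the same value of $\Phi_j$.

We begin with an effective action in particle labels and its harmonic mobility. We then derive the operator identity and obtain $\Phi_j$ from a systematic expansion in $1/n$. Finally, we solve the Sutherland gas and prove Eq. (1) for it without using the effective theory.

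*Effective action.* We label all particles by their order, $x_s<x_{s+1}$, and call the gaps $r_s=x_{s+1}-x_s$. The Hamiltonian is

$$
H=\sum_s\frac{p_s^2}{2m_s}+U(\{r_s\}). \tag{2}
$$

Two identical impurities of mass $M/2$ carry the labels $0$ and $n$. All other particles have mass $m$. The interaction $U$ is short-ranged and reflection symmetric. No particle crosses an impurity, so $n$ is conserved, while the distance is free to fluctuate.

Let the tension $\sigma_s$ be the total force, including contact forces, that the particles to the right of gap $s$ exert on those to its left. The Heisenberg equations are

$$
m_s\ddot x_s=\sigma_s-\sigma_{s-1}. \tag{3}
$$

At long wavelengths we use Lagrangian variables, as in Ref. [10]. These are the displacement $u(s)=x_s-s/\rho$ and the strain $\varepsilon=\partial_su$. If $e(a)$ is the ground-state energy per particle at spacing $a$, the action is

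$$
S=\int dt\left\{\int ds\left[\frac m2\dot u^2-e(\rho^{-1}+\varepsilon)\right]+\frac M4\left[\dot u(0)^2+\dot u(n)^2\right]\right\}. \tag{4}
$$

The impurities sit at fixed $s$ however far they move, so no constraint on their distance is needed. The tension is $e'(\rho^{-1}+\varepsilon)$, that is,

$$
\sigma=\text{const}+mc^2\left(\varepsilon-\gamma\rho\,\varepsilon^2+\dots\right),\qquad c=\rho v_s,\qquad \gamma=\frac{d\ln c}{d\ln\rho}. \tag{5}
$$

Galilean invariance gives $mc=\pi\rho^2/K$, so $\mu_0=1/(2mc)$. We take $\Omega_d=c/n$. The parameter $\gamma$ equals $2$ in the Tonks–Girardeau gas and $3/2$ in a weakly interacting Bose gas.

*Mobility.* We couple a force to $X_\eta=(x_0+\eta x_n)/2$. The sign $\eta=+$ drives the center of mass, and $\eta=-$ drives the relative motion. With thermal weights $\mathcal P_i$, linear response gives

$$
A_\eta=\frac{\operatorname{Re}\mu_\eta}{\mu_0}=\frac{\pi\omega}{\mu_0}\sum_{i,f}(\mathcal P_i-\mathcal P_f)\,|\langle f|X_\eta|i\rangle|^2\,\delta(\omega-E_f+E_i). \tag{6}
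$$

A force of amplitude $F_0$ deposits the mean power $F_0^2\mu_0A_\eta/2$.

Let $w=\omega/\Omega_d$ and $\zeta=M/(2mn)$. In the harmonic approximation $u$ obeys the wave equation, and $\varepsilon/(w/n)$ jumps by $-\zeta w\,u$ at each impurity. Matching a standing wave between the impurities to outgoing waves gives

$$
\frac{\mu_0}{\mu_+}=1-i\left(\zeta w+\tan\frac w2\right),\qquad \frac{\mu_0}{\mu_-}=1-i\left(\zeta w-\cot\frac w2\right). \tag{7}
$$

The first formula is the result of Ref. [9], which therefore holds also for a free pair. The second has zeros at even multiples of $\pi$. From now on, the $j$th antiresonance refers to $\eta=(-1)^{j+1}$.

We also need the real scattering states $u_\pm$, normalized to unit amplitude outside the pair. With $\vartheta=w(s/n-1/2)$, they equal $\sqrt{b_+}\cos\vartheta$ and $\sqrt{b_-}\sin\vartheta$ inside. The jump condition gives

$$
\begin{aligned}
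b_+^{-1}&=\cos^2\tfrac w2+\left(\sin\tfrac w2+\zeta w\cos\tfrac w2\right)^2,\\
b_-^{-1}&=\sin^2\tfrac w2+\left(\cos\tfrac w2-\zeta w\sin\tfrac w2\right)^2 .
\end{aligned}\tag{8}
$$

The displacement has the spectral function $(2mc\omega)^{-1}\sum_\eta u_\eta(s)u_\eta(s')$. Inside the pair, that of the strain is therefore

$$
\operatorname{Im}\chi_\varepsilon(s,s';\omega)=\frac{\omega}{2mc^3}\sum_\eta b_\eta(w)\,h_\eta(s)h_\eta(s'),\qquad h_+=\sin\vartheta,\quad h_-=\cos\vartheta. \tag{9}
$$

*Residual absorption.* We return to the microscopic equations (3). Let $\kappa=j\pi/n$, $g_s=\sin\kappa s$, and $Q=m\sum_{s=1}^{n-1}g_sx_s$. Since $g_0=g_n=0$, summation by parts gives

$$
\begin{aligned}
\ddot Q&=-\sum_{s=0}^{n-1}(g_{s+1}-g_s)\,\sigma_s,\\
\sum_{s=0}^{n-1}(g_{s+1}-g_s)\,r_s&=\frac{4\sin^2(\kappa/2)}{m}\,Q-2X_\eta\sin\kappa .
\end{aligned}\tag{10}
$$

The operator $\ddot Q+\omega^2Q$ has no matrix elements between eigenstates whose energies differ by $\omega$. We write $\doteq$ for equality of such matrix elements. Eliminating $Q$ from Eq. (10), we obtain

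$$
2\cos\frac\kappa2\;X_\eta\doteq\sum_{s=0}^{n-1}\cos\left[\kappa\left(s+\tfrac12\right)\right]\left(\frac{\sigma_s}{B_\omega}-r_s\right),\qquad B_\omega=\frac{m\omega^2}{4\sin^2(\kappa/2)}. \tag{11}
$$

This identity is exact for every frequency, interaction, and impurity mass. It can be inserted in Eq. (6) at any temperature.

In a harmonic chain, the right-hand side is a constant when $B_\omega$ equals the spring constant. The antiresonance is then perfect, however strongly the distance fluctuates. Any residual absorption thus requires a departure from Hooke's law between the impurities.

We now let $n\to\infty$ at fixed $j$, $\zeta$, $y$, and $T/\Omega_d$. Each factor of $\rho\varepsilon$ and each derivative counts as $1/n$. In the expansion of $\sigma$, Galilean invariance excludes $\dot u$, time reversal excludes $\dot\varepsilon$, and reflection excludes $\partial_s\varepsilon$. Equation (5) is therefore complete to second order. Using $B_\omega\simeq mc^2[1+2y/(j\pi n)]$, we find

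$$
2X_\eta\doteq-\int_0^nds\,\cos(\kappa s)\left[\frac{2y}{j\pi n}\,\varepsilon+\gamma\rho\,\varepsilon^2\right]+\ell . \tag{12}
$$

Here $\ell$ is a linear combination of the strains on the two sides of each impurity. It accounts for the modified tension within a few particles of the impurities.

All terms in Eq. (12) are of order $1/(\rho n)$, and the omitted terms are smaller by another power of $n$. Since the zeroth order has canceled exactly, we may evaluate the spectral function of the right-hand side in the harmonic theory. By Wick's theorem, its linear and quadratic parts do not interfere.

By parity, the linear part couples only to the state $u_\eta$. At $w=j\pi$ this state is $\pm\sin\kappa s$ inside the pair, for every $\zeta$. It gives $X_\eta$ the amplitude $\pm y/(2n)$. Because $u_\eta$ is real, $\ell$ only adds a real constant to $y$. This produces the first term of Eq. (1), with a nonuniversal shift $y_j$.

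The quadratic part is $-\gamma\rho Y/2$, with $Y=\int_0^nds\,\cos(\kappa s)\,\varepsilon^2$. Wick's theorem gives

$$
\operatorname{Im}\chi_Y=\frac2\pi\int d\omega_1\,(1+\mathcal N_1+\mathcal N_2)\int ds\,ds'\cos(\kappa s)\cos(\kappa s')\operatorname{Im}\chi_\varepsilon(\omega_1)\operatorname{Im}\chi_\varepsilon(\omega_2),
$$

where $\omega_1+\omega_2=\omega$ and $\mathcal N_i=1/(e^{\omega_i/T}-1)$. For $w_1+w_2=j\pi$, the overlap $\int_0^nds\,\cos(\kappa s)h_{\eta_1}h_{\eta_2}$ vanishes unless $\eta_1\eta_2=(-1)^j$. In that case it equals

$$
\pm\frac n4\left(1-\eta_1\operatorname{sinc}w_1-\eta_2\operatorname{sinc}w_2\right),\qquad \operatorname{sinc}w=\frac{\sin w}{w}.
$$

The contribution to $A_\eta$ is $\omega\gamma^2\rho^2\operatorname{Im}\chi_Y/(4\mu_0)=\Phi_j/n^2$. With Eq. (9), we arrive at

$$
\boxed{\begin{aligned}
\Phi_j=\frac{jK\gamma^2}{64\pi}\sum_{\eta_1\eta_2=(-1)^j}\int_{-\infty}^{\infty}&dw_1\;w_1w_2\,b_{\eta_1}(w_1)\,b_{\eta_2}(w_2)\,(1+\mathcal N_1+\mathcal N_2)\\
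&\times\left(1-\eta_1\operatorname{sinc}w_1-\eta_2\operatorname{sinc}w_2\right)^2,
\end{aligned}}\tag{13}
$$

with $w_2=j\pi-w_1$. The integral converges without a cutoff and is positive, so the pair does not come to rest when $\gamma\ne0$. The drive can no longer emit one phonon, but it can still emit two, or scatter a thermal one.

At $T=0$ the integral runs over $0<w_1<j\pi$. For light impurities, $\zeta\to0$, we have $b_\pm=1$. The sum over parities of the last factor is then $2[1+\sin^2w_1\,(w_1^{-1}-w_2^{-1})^2]$, and

$$
\Phi_j=\frac{K\gamma^2j^2}{32}\left[\frac{\pi^2j^2}{6}+\operatorname{Cin}(2\pi j)-2\right],\qquad \operatorname{Cin}z=\int_0^z\frac{1-\cos v}{v}\,dv. \tag{14}
$$

For heavy impurities, $\zeta\gg1$, the functions $b_\pm$ develop narrow peaks:

- There is a peak of area $2\pi$ at $w=k\pi+2/(\zeta k\pi)$ for each $k\ge1$. On it, the second factor $b(w_2)$ equals $k^2/j^2$ if $k<j$.
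- The function $b_-$ also has a peak of area $\pi$ at $w=\sqrt{2/\zeta}$, which is the breathing mode of the pair. On it, $b_+(\pi-w)\simeq2/(\pi^2\zeta)$.

Summing the peaks at $T=0$ gives

$$
\Phi_1\simeq\frac{K\gamma^2}{2\sqrt2\,\pi}\,\zeta^{-3/2},\qquad \Phi_{j\ge2}\simeq\frac{\pi^2K\gamma^2}{960}(j^2-1)(3j^2-2). \tag{15}
$$

A large mass thus deepens the first antiresonance, but leaves a finite floor in all higher ones.

*Exact solution.* We now place $N=\rho L$ particles on a ring, $x_{s+N}=x_s+L$, with the Sutherland interaction [11]

$$
U=\frac{\pi^2\beta(\beta-1)}{mL^2}\sum_{s<s'}\frac1{\sin^2[\pi(x_s-x_{s'})/L]},\qquad\beta\ge1. \tag{16}
$$

The impurities have mass $m$ and differ from the other particles only by an internal state on which the force acts. Wave functions vanish as $r_s^\beta$, so the order is conserved. This gas has $v_s=\pi\beta\rho/m$, $K=1/\beta$, and $\gamma=2$. The case $\beta=1$ is the Tonks–Girardeau gas. We work at $T=0$.

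The density correlations of this model are known [12,13]. They do not determine the mobility, because the position of a particle of given rank is not a one-body operator. Its equal-time fluctuations have been related to counting statistics in random-matrix theory [14,15], and twisted overlaps like those below appear for a single impurity among free fermions [16].

The center of mass of the whole ring decouples and does not absorb at $\omega>0$. The internal wave functions depend only on the gaps, which satisfy $r_s>0$ and $\sum r_s=L$. Let $z_s=e^{2\pi ix_s/L}$, let $P_\lambda$ be the Jack polynomial with parameter $1/\beta$, and let $\Psi_0=\prod_{s<s'}|z_s-z_{s'}|^\beta$. The internal eigenstates and excitation energies are

$$
\Psi_\lambda=\Psi_0P_\lambda(z)\,e^{2\pi i\nu\sum_sx_s/L},\qquad
E_\lambda=\frac{2\pi^2}{mL^2}\Big[\sum_i(\lambda_i+\nu)^2+\beta\sum_{i<l}(\lambda_i-\lambda_l)\Big]. \tag{17}
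$$

Here $\lambda_1\ge\dots\ge\lambda_N$ are integers of either sign, and $\nu=-\sum_i\lambda_i/N\in(-\frac12,\frac12]$.

These are the usual eigenstates [11,12], boosted to zero total momentum. The relabeling $x_s\to x_{s+1}$ multiplies $\Psi_\lambda$ by $e^{2\pi i\nu}$. The set is complete: removing the boost from any eigenfunction of the relabeling leaves a symmetric function on the torus, where the $P_\lambda$ form a basis.

To find the matrix elements, consider an integral over $0<x_1<\dots<x_N<L$ of a function of the gaps. Integrating over rigid translations produces a factor $r_0=x_1+L-x_N$. The overlap of $\Psi_\lambda$ with $\Psi_0$ on this domain is therefore the matrix element of $r_0$. In the norms, the same factor averages to $1/\rho$ by cyclic symmetry. Hence

$$
|\langle\lambda|r_0|0\rangle|^2=\frac{W_\lambda}{\rho^2},\qquad W_\lambda=\frac{|\langle P_\lambda\,e^{2\pi i\nu\sum x_s/L}\rangle|^2}{\langle|P_\lambda|^2\rangle}, \tag{18}
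$$

where the averages use the weight $\Psi_0^2$ on $0<x_s<L$.

Relabeling gives $\langle\lambda|r_s|0\rangle=e^{2\pi i\nu s}\langle\lambda|r_0|0\rangle$. For $\nu\neq0$, the position relative to the center of mass then has the matrix element $\langle\lambda|r_s|0\rangle/(e^{2\pi i\nu}-1)$. Excited states with $\nu=0$ do not contribute, because $\sum r_s$ is constant. Equation (6) becomes

$$
\boxed{A_\eta(w)=\frac{\pi^2w}{2K}\sum_{\lambda:\,\nu\ne0}\frac{\phi_\eta(2\pi n\nu)}{\sin^2\pi\nu}\,W_\lambda\,\delta(w-w_\lambda),}\tag{19}
$$

with $w_\lambda=E_\lambda/\Omega_d$, $\phi_+(v)=\cos^2(v/2)$, and $\phi_-(v)=\sin^2(v/2)$.

The weights follow from two published formulas. The torus form of Kadell's integral [17,18] states that $|\langle P_\lambda e^{2\pi i\nu\sum x_s/L}\rangle|=P_\lambda(1^N)|R_\lambda|$. Macdonald's evaluation and norm formulas [19] state that $P_\lambda(1^N)^2/\langle|P_\lambda|^2\rangle=D_\lambda$. Thus $W_\lambda=D_\lambda R_\lambda^2$, where

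$$
\begin{aligned}
R_\lambda&=\prod_{i=1}^N\frac{\Gamma(1+\beta(i-1))^2}{\Gamma(1+\nu+\lambda_i+\beta(N-i))\,\Gamma(1-\nu-\lambda_i+\beta(i-1))},\\
D_\lambda&=\prod_{i<l}\frac{f(\lambda_i-\lambda_l+\beta(l-i))}{f(\beta(l-i))},\qquad f(v)=\frac{v\,\Gamma(v+\beta)}{\Gamma(v+1-\beta)}.
\end{aligned}\tag{20}
$$

Both depend only on $\lambda_i+\nu$, so they also cover negative $\lambda_i$. Weights of this form were studied by Olshanski [20].

Equations (19) and (20) are exact for all $N$, $n$, and $\omega>0$. As a check, $N=2$ and $\beta=1$ give $16L/(9\pi^2)$ for the lowest matrix element of $r_0$, the dipole element of a particle in a box.

We prove two consequences of Eq. (19). In both, $A_\eta$ is integrated against an arbitrary continuous, compactly supported function of $y$. We take $N\to\infty$ first and then $n\to\infty$. For the first limit, either the upper or the lower limit may be used.

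(i) For fixed $j$, Eq. (1) holds with

$$
y_j=\frac\pi2(K-1)j^2,\qquad \Phi_j=\frac{Kj^2}{8}\left[\frac{\pi^2j^2}{6}+\operatorname{Cin}(2\pi j)-2\right]. \tag{21}
$$

(ii) If $j^2/n\to\alpha>0$, then

$$
A_\eta(j\pi+y)\to\frac12\left[1-\mathbb E\cos\left(y-\frac\pi2K\alpha\xi\right)\right]. \tag{22}
$$

Here $\xi\in[-\beta,1]$ is a random variable, constructed below, with mean $1-\beta$ and variance $\beta/3$. For $K=1$ it is uniform, and the right-hand side is $\frac12[1-\cos y\,\operatorname{sinc}(\pi\alpha/2)]$.

Equation (21) agrees with Eq. (14) at $\gamma=2$, for all $K\le1$ and all $j$. The long-range tail of Eq. (16) adds to Eq. (12) a term linear in $\varepsilon$, which like $\ell$ affects only $y_j$.

*Asymptotic analysis.* We split the sum (19) into excitations at the two Fermi points, as is customary for form-factor series [21], and bound the errors. All constants may depend on $\beta$, on the test function, and on $j$ in case (i) or $\alpha$ in case (ii).

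First, we identify the states that contribute. The positive entries of $\lambda$ form a partition $\lambda^+$, and the absolute values of the negative entries form a partition $\lambda^-$. Let $k_\pm$ be their sizes and $w_\pm=2\pi nk_\pm/N$, so that $2\pi n\nu=w_--w_+$. Since $|\nu|\le\frac12$ and the $\lambda_i$ are integers,

$$
\sum_{i<l}(\lambda_i-\lambda_l)\ge\frac N2\sum_i|\lambda_i+\nu|\ge\frac N4(k_++k_-).
$$

By Eq. (17), $w_\lambda\ge(w_++w_-)/4$. In both cases (i) and (ii), only states with $(k_++k_-)/N=O(j/n)\ll1$ therefore contribute.

Assign to the box in row $i$ and column $l$ of a partition the content $c_\square=(l-1)-\beta(i-1)$. For a partition of $k\ge2$, define $\xi=2\sum c_\square/[k(k-1)]$, which lies in $[-\beta,1]$. Set $\xi=0$ for $k\le1$. The bracket in Eq. (17) equals

$$
\sum_\pm\left[(\beta N-\beta+1)k_\pm+k_\pm(k_\pm-1)\xi_\pm\right]-N\nu^2 .
$$

Up to terms that vanish as $N\to\infty$, this gives

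$$
w_\lambda=\sum_\pm\left(w_\pm+\frac{K\xi_\pm w_\pm^2}{2\pi n}\right). \tag{23}
$$

Second, we factorize the weights. Let $\mathcal H_\lambda=\prod_\square(a_\square+\beta l_\square+1)(a_\square+\beta l_\square+\beta)$, where $a_\square$ and $l_\square$ are the arm and leg lengths. If $\lambda^-$ is empty, Eq. (20) can be written box by box [19]:

$$
D_\lambda=\frac{\prod_\square(\beta N+c_\square)(\beta N-\beta+1+c_\square)}{\mathcal H_\lambda},\qquad
\frac{R_\lambda^2}{R_0^2}=\prod_\square\frac{(\nu+c_\square)^2}{(\beta N-\beta+1+\nu+c_\square)^2}.
$$

Here $R_0$ is evaluated at the same $\nu$. In the product $D_\lambda R_\lambda^2$, the $N$-dependent factors cancel to $1+O(1/N)$ per box. The same holds for $\lambda^-$, with $\nu\to-\nu$.

When both partitions are present, $R_\lambda/R_0$ factorizes exactly. The only coupling is in $D_\lambda$, which contains for each pair of rows the factor

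$$
\frac{f(v+\lambda_i^++\lambda_l^-)\,f(v)}{f(v+\lambda_i^+)\,f(v+\lambda_l^-)},\qquad v\ge\beta N/2 .
$$

Since $(\ln f)''=O(v^{-2})$, the product of these factors is $\exp O(k_+k_-/N^2)$. Expanding $\ln\Gamma$ in $\nu$ also gives $R_0^2=N^{-2t}e^{O(\nu^2)}$, with $t=K\nu^2$. Uniformly over the contributing states, therefore,

$$
W_\lambda=e^{O(j/n)}\prod_\pm N^{-t}G_t(k_\pm)\,\mathcal M^{(k_\pm)}_{\pm\nu}(\lambda^\pm), \tag{24}
$$

where

$$
G_t(k)=\frac{\Gamma(k+t)}{\Gamma(t)\,k!},\qquad \mathcal M^{(k)}_\nu(\lambda)=\frac{\prod_\square(\nu+c_\square)^2}{G_t(k)\,\mathcal H_\lambda}. \tag{25}
$$

The function $\mathcal M^{(k)}_\nu$ is the z-measure of Kerov, Borodin, and Olshanski. It is a probability measure on the partitions of $k$ (Ref. [22] and Proposition 1.1 of Ref. [23]).

Third, we show that under this measure $\xi$ has a limiting law when $k\to\infty$ and $\nu\to0$ in any manner. Let $J_\lambda$ be the Jack function, written in the power sums $\mathsf p_r$ and normalized so that $\mathsf p_1^k$ has coefficient one. We use four published facts.

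(a) Setting all $\mathsf p_r=\nu/\beta$ gives $J_\lambda=\beta^{-k}\prod_\square(\nu+c_\square)$ [19,24].

(b) Take the monomials $\prod\mathsf p_r^{m_r}$ to be orthogonal, with squared norms $\prod m_r!\,(r/\beta)^{m_r}$. Then the $J_\lambda$ are orthogonal, with squared norms $\beta^{-2k}\mathcal H_\lambda$ [19,24].

(c) The operator with eigenfunctions $J_\lambda$ and eigenvalues $2\sum c_\square$ maps $\mathsf p_k$ to $(1-\beta)k(k-1)\mathsf p_k+\beta k\sum_{r=1}^{k-1}\mathsf p_r\mathsf p_{k-r}$ [24].

(d) The adjoint of the Pieri rule reads $k^{-1}\partial J_\lambda/\partial\mathsf p_1=\sum_{\lambda'}q(\lambda,\lambda')J_{\lambda'}$, where $q$ is a probability for removing one box. This random step carries $\mathcal M^{(k)}_\nu$ to $\mathcal M^{(k-1)}_\nu$ (Proposition 1.5 of Ref. [23]).

By the term of order $\nu^{k-1}$ in (a), the coefficient of $\mathsf p_2\mathsf p_1^{k-2}$ in $J_\lambda$ is $k(k-1)\xi/(2\beta)$. Comparing these coefficients in (d) shows that $\xi$ is a martingale under box removal. Related martingales were used by Fulman [25].

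Removing a box changes $\xi$ by at most $4\beta/k$. Martingale increments are orthogonal, so

$$
\mathbb E\,(\xi_k-\xi_{k_0})^2\le16\beta^2/k_0
$$

for all $k>k_0\ge2$ and all $\nu$. At fixed $k_0$, the measure has a limit $\mathcal M_0^{(k_0)}$ as $\nu\to0$. Letting $k_0\to\infty$ afterwards proves that the joint limit exists.

As $\nu\to0$, the leading term in (a) comes from $\mathsf p_k$ alone. By (b), $\mathcal M_0^{(k)}(\lambda)$ is then the squared normalized overlap of $J_\lambda$ with $\mathsf p_k$. Fact (c) gives

$$
\mathbb E\,\xi=1-\beta,\qquad\operatorname{Var}\xi=\frac\beta3\,\frac{k+1}{k-1}\to\frac\beta3. \tag{26}
$$

For $\beta=1$, the measure $\mathcal M_0^{(k)}$ is uniform on the $k$ hook shapes. On these, $\xi$ takes equally spaced values from $-1$ to $1$, so its limit is uniform.

Fourth, we carry out the sum for case (i). It suffices to take a test function $g\ge0$. All terms are then nonnegative, so a uniform relative error in the terms is a relative error in the sum. Equations (19) and (24) give

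$$
\int dy\,g(y)\,n^2A_\eta=[1+o(1)]\,\frac{j\pi n^3}{2}\sum_{k_+\ne k_-}\frac{\phi_\eta(w_+-w_-)}{t}\,N^{-2t}G_t(k_+)G_t(k_-)\;\mathbb E\,g\big(n(w_\lambda-j\pi)\big). \tag{27}
$$

On the support of $g$ we have $w_++w_-=j\pi+O(1/n)$ and $t=K(w_+-w_-)^2/(2\pi n)^2=O(n^{-2})$. From $G_t(k)=(t/k)\prod_{i<k}(1+t/i)$ and $\sum_{k'\le k}G_t(k')=\prod_{i\le k}(1+t/i)$, we obtain for $k\ge1$

$$
N^{-t}G_t(k)=\frac tk\Big(\frac kN\Big)^te^{O(t)},\qquad \sum_{k'=0}^{k}N^{-t}G_t(k')=\Big(\frac kN\Big)^te^{O(t)}. \tag{28}
$$

Consider the region $w_-\le n^{-2}$. There $t$ differs from its value at $k_-=0$ by $O(k_-/nN)$, which changes each term by a factor $1+o(1)$. The second formula in Eq. (28) then shows that the weights of $k_-$ sum to $1+o(1)$, because $t\ln n\to0$. Dropping $w_-$ changes $nw_\lambda$ and $n\sqrt{\phi_\eta}$ by only $O(1/n)$.

With $y'=n(w_+-j\pi)$, we have $n^2\phi_\eta\to y'^2/4$ and $\sum_{k_+}1/k_+\to\int dy'/(j\pi n)$. This region and its mirror image $w_+\le n^{-2}$ together contribute

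$$
\int dy'\,\frac{y'^2}{4}\,\mathbb E\,g\Big(y'+\frac\pi2Kj^2\xi\Big)=\int dy\,g(y)\left[\frac{(y-y_j)^2}{4}+\frac{\pi^2Kj^4}{48}\right], \tag{29}
$$

where we used Eq. (26).

In the remaining region both $w_\pm>n^{-2}$, and the first formula in Eq. (28) applies to both factors. The contribution is

$$
[1+o(1)]\,\frac{Kjn}{8\pi}\int\frac{dw_+\,dw_-}{w_+w_-}\,(w_+-w_-)^2\,\phi_\eta(w_+-w_-)\;\mathbb E\,g\big(n(w_\lambda-j\pi)\big).
$$

Here $\phi_\eta=\sin^2[w_-+O(1/n)]$. The part with $w_-<\delta$ is thus $O(\delta^2+n^{-2}\ln n)$, and likewise for $w_+<\delta$. Elsewhere the $\xi_\pm$ have their limiting law and merely shift the argument of $g$, so the integral over $w_+$ yields $n^{-1}\int g$. Letting $\delta\to0$, we are left with $\int g$ times

$$
\frac{Kj}{8\pi}\int_0^{j\pi}dw\,\frac{(j\pi-2w)^2\sin^2w}{w(j\pi-w)}=\frac{Kj^2}{8}\left[\operatorname{Cin}(2\pi j)-2\right]. \tag{30}
$$

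The sum of Eqs. (29) and (30) proves (i).

For case (ii), we use the same regions, with the test function $g(w_\lambda-j\pi)$ and without the prefactor $n^3$. Now $t=O(1/n)$, so $t\ln n\to0$ still holds. The last region contributes $O(t\ln n)\to0$. The first two give $\int dy'\,\sin^2(y'/2)\,\mathbb E\,g(y'+\pi K\alpha\xi/2)$, which is Eq. (22). This completes the proof.

The argument extends to any number of impurities at labels $s_a$, with fixed ratios $s_a/n$ and real relative forces $f_a$. One replaces $\phi_\eta$ by $|\varphi|^2$, where $\varphi(w)=\sum_af_ae^{iws_a/n}$. At a zero $w_0>0$ of $\varphi$, the same two integrals give the floor

$$
\Phi=\frac{K}{4\pi^2}\left[\frac{w_0^4}{3}|\varphi'(w_0)|^2+w_0\int_{-w_0}^{w_0}\frac{w^2|\varphi(w)|^2}{w_0^2-w^2}\,dw\right]>0. \tag{31}
$$

Hence no arrangement of impurities in this gas removes the $1/n^2$ absorption.

*Conclusions.* The antiresonances of Ref. [9] survive free relative motion of the impurities, but anharmonicity gives them a finite depth. Equation (13) determines this depth to leading order in $1/n$, for any impurity mass and temperature. It rests on the exact identity (11) and on the usual low-energy expansion. For equal-mass impurities in the Sutherland gas at zero temperature, we have obtained the exact absorption and proved the same law from the Hamiltonian. Tunneling through the impurities is not included in either result.

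In a Tonks–Girardeau gas, the first antiresonance has the depth $0.26/n^2$ and the third $18/n^2$. The contrast of the oscillations first vanishes at $j\simeq\sqrt{2n}$. A measurement of the depth would give the combination $K\gamma^2$, and hence the anharmonicity of the liquid, from linear response alone.
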